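\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\n}{\nabla}
\newcommand{\de}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\renewcommand{\O}{\Omega}
\renewcommand{\d}{\delta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hardy-Sobolev minimizers and the shape of a curve]
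{Hardy-Sobolev minimizers and the shape of the singular curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a closed curve in a bounded domain $\O\subset\R^N$, $N\ge3$, let $\rho_\G$ be the distance to $\G$, and let $\s\in(0,2)$. We study ground states of
$$
-\Delta u+hu=\rho_\G^{-\s}u^{2^*_\s-1},\qquad u\in H^1_0(\O).
$$
For a $C^1$ curve, we prove that a ground state exists for \emph{every} coercive operator $-\Delta+h$ if and only if $\G$ is not of class $C^{1,1}$ when $N\geq5$, and if and only if $\G$ is not of class $C^{1,1/2}$ when $N=3$. For $N=4$ the critical modulus of continuity of the tangent is $\e\sqrt{\log(1/\e)}$. This follows from a two-sided estimate of the second best constant in the Hardy-Sobolev inequality, valid for all rectifiable Jordan curves. For $N\geq 5$ this constant is comparable to the inverse square of the reach of $\G$. We also extend the curvature and mass conditions of Fall and Thiam to $C^1$ curves, with the sign of the curvature term reversed.
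\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge3$, $\s\in(0,2)$ and $2^*_\s=\frac{2(N-\s)}{N-2}$, and write $x=(t,z)\in\R\times\R^{N-1}$. We denote by $S_{N,\s}$ the best constant in the Hardy-Sobolev inequality with singularity a line,
\begin{equation}\label{HS}
\int_{\R^N}|\n v|^2dx\ge S_{N,\s}\Big(\int_{\R^N}|z|^{-\s}|v|^{2^*_\s}dx\Big)^{2/2^*_\s},\qquad v\in\cD^{1,2}(\R^N).
\end{equation}
Badiale and Tarantello \cite{BT} showed that \eqref{HS} has extremals. Their decay and symmetries were found in \cite{FMS,MS,CFMS}.

Let $\O\subset\R^N$ be a bounded domain, $h$ a bounded continuous function on $\O$, and $\G\subset\O$ a Jordan curve. With $\rho_\G=\dist(\cdot,\G)$, we consider
$$
\mu_h(\O,\G):=\inf_{u\in H^1_0(\O)\setminus\{0\}}
\frac{\int_\O|\n u|^2dx+\int_\O hu^2dx}{\big(\int_\O\rho_\G^{-\s}|u|^{2^*_\s}dx\big)^{2/2^*_\s}},
$$
where a quotient with infinite denominator is zero. For $\G$ smooth and $-\Delta+h$ coercive, Fall and Thiam \cite{FT} proved that $\mu_h(\O,\G)$ is less than $S_{N,\s}$ and is achieved if, at some $y_0\in\G$,
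\begin{equation}\label{FT}
h(y_0)<-C_{N,\s}|\kappa(y_0)|^2\quad(N\ge4),\qquad\qquad \mathbf m(y_0)>0\quad(N=3).
\end{equation}
Here $C_{N,\s}>0$, $\kappa$ is the curvature of $\G$, and the mass $\mathbf m$ is defined by the expansion $4\pi G(x,y)=|x-y|^{-1}+\mathbf m(y)+o(1)$ of the Dirichlet Green function of $-\Delta+h$.

In \eqref{FT}, curvature is an obstacle which the potential has to overcome. We show that bending the curve in fact helps, and we determine by how much, up to constants depending only on $N$ and $\s$. Put
$$
\omega(\e):=\sqrt\e\quad(N=3),\qquad \omega(\e):=\e\sqrt{\log(e+1/\e)}\quad(N=4),\qquad\omega(\e):=\e\quad(N\ge5).
$$
Let $\ell(\G)$ be the supremum of the numbers $\ell>0$ such that through every $y\in\G$ there is a line $L_y$ with
$$
\dist(x,L_y)\le|x-y|\,\omega\big(|x-y|/\ell\big)\qquad\text{for all }x\in\G\setminus\{y\}.
$$
If there is no such number, we set $\ell(\G)=0$ and $\ell(\G)^{-2}=+\infty$. By Lemma \ref{graph}, $\ell(\G)>0$ exactly when $\G$ is of class $C^{1,\omega}$, that is, a $C^1$ curve whose unit tangent has a multiple of $\omega$ as modulus of continuity. A longest chord of such a curve is normal to it, so $\ell(\G)\le2\diam\G$. For $N\ge5$, $\ell(\G)$ is twice the reach of $\G$, see \cite[Theorem 4.18]{Fe}.

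For a closed set $K$ and $y\in K$, we use a centered version of the numbers of Jones \cite{Jo},
$$
\beta_K(y,\e):=\e^{-1}\min_{\text{lines }L\ni y}\ \max\{\dist(x,L):x\in K,\ |x-y|\le\e\}.
$$
Our only standing hypothesis on the Jordan curve is
\begin{equation}\label{F}
\liminf_{\e\to0}\ \inf_{y\in\G}\beta_\G(y,\e)=0.
\end{equation}
It holds if $\G$ has a tangent line at one point, hence if $\G$ is rectifiable. It also holds whenever $\G$ has Hausdorff dimension one, since a continuum violating \eqref{F} has larger dimension \cite{BJ,Az}. Our main result is the following.

\begin{theorem}\label{main}
Let $N\ge3$ and $\s\in(0,2)$. There are constants $c,C>0$, depending only on $N$ and $\s$, such that the following holds for every $\O$, every $h$ and every Jordan curve $\G\subset\O$ satisfying \eqref{F}.
\begin{itemize}
\item[(i)] If $h\le c\,\ell(\G)^{-2}$ and $\dist(\G,\de\O)\ge C\ell(\G)$, then $\mu_h(\O,\G)<S_{N,\s}$. If moreover $\G$ is of class $C^1$ and $-\Delta+h$ is coercive, then $\mu_h(\O,\G)$ has a positive minimizer.
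\item[(ii)] If $h\ge C\,\ell(\G)^{-2}$, then $\mu_h(\O,\G)=S_{N,\s}$ and there is no minimizer.
\end{itemize}
\end{theorem}

In particular, the least $B\in[0,+\infty]$ such that
\begin{equation}\label{AB}
S_{N,\s}\Big(\int_{\R^N}\rho_\G^{-\s}|u|^{2^*_\s}dx\Big)^{2/2^*_\s}\le\int_{\R^N}|\n u|^2dx+B\int_{\R^N}u^2dx\qquad\text{for all }u\in C_c^\infty(\R^N)
\end{equation}
lies between $c\,\ell(\G)^{-2}$ and $C\ell(\G)^{-2}$. When $\ell(\G)=0$, both inequalities assumed in (i) are automatic. We therefore know exactly for which curves no condition like \eqref{FT} is needed.

\begin{corollary}\label{iff}
Let $N\ge3$, $\s\in(0,2)$, and let $\G\subset\O$ be a $C^1$ Jordan curve. The following are equivalent.
\begin{itemize}
\item[(a)] $\mu_h(\O,\G)$ is achieved for every $h$ such that $-\Delta+h$ is coercive.
\item[(b)] $\mu_h(\O,\G)<S_{N,\s}$ for every $h$.
\item[(c)] $\G$ is not of class $C^{1,\omega}$.
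\end{itemize}
The equivalence of {\rm(b)} and {\rm(c)} holds for every Jordan curve satisfying \eqref{F}.
\end{corollary}

For example, (a) holds if $\G$ contains the graph of $|t|^{1+\alpha}$ near $t=0$, with $0<\alpha<1$ when $N\ge4$ and $0<\alpha<\frac12$ when $N=3$.

Theorem \ref{main} also gives information on smooth curves which no pointwise condition detects. First, $\ell(\G)$ is small when two different strands of $\G$ come close, whatever the curvature. Second, for $h=0$, every $C^1$ Jordan curve admits a minimizer in every domain with $\dist(\G,\de\O)\ge2C\diam\G$. This includes $N=3$, where the mass is then negative everywhere. So positive mass is not necessary, in contrast with Druet's theorem \cite{Dr} for the Brezis-Nirenberg problem \cite{BN}.

We now turn to pointwise conditions. For a $C^1$ curve with tangent lines $L_y$, we define
$$
\kappa_\omega(y_0):=\limsup_{x,y\to y_0,\ x\ne y\in\G}\ \frac{2\dist(x,L_y)}{|x-y|\,\omega(|x-y|)}\in[0,+\infty].
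$$
If $\G$ is of class $C^2$, then $\kappa_\omega=|\kappa|$ for $N\ge5$ and $\kappa_\omega=0$ for $N=3,4$. Thus the next result contains both criteria in \eqref{FT}.

\begin{theorem}\label{local}
Let $N\ge3$ and $\s\in(0,2)$. There is $c_{N,\s}>0$ with the following property. Let $\G\subset\O$ be a $C^1$ Jordan curve and let $-\Delta+h$ be coercive. Suppose that at some $y_0\in\G$
$$
h(y_0)<c_{N,\s}\,\kappa_\omega(y_0)^2\quad(N\ge4),\qquad\qquad\mathbf m(y_0)>-c_{3,\s}\,\kappa_\omega(y_0)^2\quad(N=3).
$$
Then $\mu_h(\O,\G)<S_{N,\s}$, and $\mu_h(\O,\G)$ has a positive minimizer.
\end{theorem}

The method of \cite{FT} has been carried over to submanifolds by Thiam \cite{Th}, and to equations with a second nonlinearity by Ijaodoro and Thiam \cite{IT} and by Diatta and Thiam \cite{DT}. These works give sufficient conditions for smooth singular sets, through expansions in Fermi coordinates. Inequalities of the type \eqref{AB} go back to Hebey and Vaugon \cite{HV} for the Sobolev inequality on manifolds. For a point singularity they were studied by Jaber \cite{Ja} and Cheikh Ali \cite{CA}, and our proof of Theorem \ref{main}(ii) follows the same blow-up strategy.

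Some questions remain open here. Our constants come from compactness arguments, and we do not find their best values. We expect that \eqref{F} can be dropped, but our proof does not cover curves such as the von Koch snowflake. Finally, we prove attainment only for $C^1$ curves, since at a corner the limiting problem is no longer \eqref{HS}.

The core of the paper is Proposition \ref{key}: if a closed curve is nearly straight in a ball, then it admits a test function with quotient at most $S_{N,\s}-c\beta^2$, where $\beta$ is measured on a \emph{larger} ball. No regularity is assumed, so Fermi coordinates are not available. We use instead test functions of the form $W(x,\rho_\G(x))$. Since $|\n\rho_\G|=1$, their energy is a weighted volume of the tubes around $\G$. Far from the point of concentration, we estimate this volume after an inversion (Section \ref{s:geo}), an idea suggested by the work of Freedman, He and Wang \cite{FHW} on the M\"obius energy. Near that point we linearize, as in De Giorgi's improvement of flatness. The limiting quadratic form is studied in Section \ref{s:prelim}, and the proposition is proved in Section \ref{s:key}. In Section \ref{s:exist} we deduce that, when $\mu_h(\O,\G)\ge S_{N,\s}$, flatness spreads from one small ball to the whole curve. Section \ref{s:non} contains the proof of Theorem \ref{main}(ii).

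\medskip\noindent\textbf{Notation.} We write $p=2^*_\s$, $\nu=\frac{N-2}2$ and $S=S_{N,\s}$, so that $\nu p=N-\s$. Also $r=|z|$, $\hat z=z/r$ and $\jx=\sqrt{1+|x|^2}$. Balls are closed, and $B_R=B(0,R)$. For a closed set $K$ we put
$$
\|u\|_K:=\Big(\int\rho_K^{-\s}|u|^p\Big)^{1/p},\qquad J_K(u):=\|u\|_K^{-2}\int|\n u|^2.
$$
Unspecified integrals are over $\R^N$. We fix a smooth even function $\zeta$, nonincreasing on $\R_+$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$, and set $\zeta_R(x)=\zeta(|x|/R)$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $N$ and $\s$. We often use that $\omega(\e)/\sqrt\e$ is nondecreasing and $\omega(\e)/\e$ is nonincreasing.

\section{Geometric preliminaries}\label{s:geo}

\begin{lemma}\label{graph}
A Jordan curve $\G$ is of class $C^{1,\omega}$ if and only if $\ell(\G)>0$. Suppose that $\ell(\G)>1$, and take Euclidean coordinates with origin on $\G$ and $t$-axis tangent to $\G$ there. Then there is a measurable $g:\R\to\R^{N-1}$ such that
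\begin{equation}\label{eq:graph}
|z-g(t)|\le\big(1+C\omega(|x|)^2\big)\rho_\G(x)\qquad\text{for }|x|\le c.
\end{equation}
\end{lemma}

\begin{proof}
The tangent lines of a $C^{1,\omega}$ curve satisfy $\dist(x,L_y)\le A|x-y|\omega(|x-y|)$ for some $A\ge1$. Since $A\omega(\e)\le\omega(A^2\e)$, we get $\ell(\G)>0$.

Conversely, by scaling, let $\ell(\G)>1$, and let $0\in\G$. A chord $[x,x']$ makes an angle at most $C\omega(|x-x'|)$ with both $L_x$ and $L_{x'}$. The same bound follows for the angle between these lines. Hence every chord of $\G\cap B_a$ makes an angle at most $C\omega(a)$ with $L_0$. For a small universal $a$, the projection onto $L_0$ is thus injective on $\G\cap B_a$. Starting from $0$, the curve must therefore leave $B_a$ in both directions, with monotone projection. So $\G\cap B_a\cap\{|t|\le a/2\}$ is the graph of a function $g$ on $[-a/2,a/2]$, with $g'(0)=0$ and with $g'$ of modulus $C\omega$. We extend $g$ by zero.

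If $|x|\le a/4$, a nearest point $(t',g(t'))\in\G$ has $|t'|\le2|x|$. Then
$|z-g(t)|\le|z-g(t')|+C\omega(|x|)|t-t'|$, and the Cauchy-Schwarz inequality gives \eqref{eq:graph}.
\end{proof}

\begin{lemma}\label{chain}
Let $I$ be a compact interval of length $l$, let $(Y,d)$ be a metric space, and let $E\subset I\times Y$ project onto $I$. Suppose that $\cA\ge0$ is measurable and
$$
d(a_1,a_2)\le\cA(\alpha)+(\alpha_1-\alpha)^2+(\alpha_2-\alpha)^2\qquad\text{for all }\alpha\in I\text{ and }(\alpha_1,a_1),(\alpha_2,a_2)\in E.
$$
Then, for every integer $k\ge1$, the projection of $E$ to $Y$ has diameter at most $\frac kl\int_I\cA+\frac{2l^2}k$.
\end{lemma}

\begin{proof}
Cut $I$ into $k$ closed intervals $I_j$ of equal length. Averaging over $\alpha\in I_j$, we see that the projection of $E\cap(I_j\times Y)$ has diameter at most $\frac kl\int_{I_j}\cA+2l^2/k^2$. Consecutive projections intersect, so we may add these bounds.
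\end{proof}

A \emph{loop} is a continuous closed path. For a line $L=y+\R e$ with $|e|=1$, let $\pi_L(x)=((x-y)\cdot e,\dist(x,L))\in\R^2$. If $\gamma$ is a loop, the winding number of $\pi_L\circ\gamma$ vanishes in the lower half-plane. Consequently:
\begin{itemize}
\item[(W)] a path joining a point of nonzero winding number to the horizontal axis meets $\pi_L(\gamma)$.
\end{itemize}
Let $K$ be closed, $y\in K$ and $\d\le\frac1{100}$. We say that $B(y,\e)$ is \emph{$\d$-flat for $(K,\gamma)$} if $\gamma\cap B(y,\e)\subset K$ and there is a line $L\ni y$ such that
\begin{itemize}
\item $K\cap B(y,\e)$ lies within distance $\d\e$ of $L$, and
\item $\pi_L\circ\gamma$ has nonzero winding number around $(0,\e/2)$.
\end{itemize}
By (W), $K\cap B(y,\e)$ then contains points with $(x-y)\cdot e=\pm\e/2$. So any other line through $y$ with the first property makes an angle at most $5\d$ with $L$, and by homotopy it has the second property too.

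For a closed set $K\ni0$ and $R\ge1$ we put
$$
b(R):=\max_{x\in K\cap B_R}\frac{|z|}{\max(1,|x|)},\qquad\hat b(R):=\max_{x\in K\cap B_R}\frac{|z|}R.
$$
Thus $\beta_K(0,R)\le\hat b(R)\le b(R)\le1$, and $b$ is nondecreasing. We call $K$ \emph{normalized} if $b(2)\le\frac1{16}$ and $K$ contains a loop whose image under $\pi(x)=(t,r)$ has nonzero winding number around $(0,1)$.

Suppose that $K$ is normalized and $b(2R)\le\frac1{16}$. For $|t|\le R$, the polygonal path through $(0,1)$, $(0,R)$, $(t,R)$ misses $\pi(K)$. By (W), the segment from $(t,R)$ to $(t,0)$ meets it. Taking lexicographic minima in the slices, we obtain a measurable $g$ with
\begin{equation}\label{select}
(t,g(t))\in K\quad\text{and}\quad|g(t)|\le2R\,b(2R)\qquad\text{for }|t|\le R.
\end{equation}

The next lemma needs no flatness far from the origin. We use the inverted variable $\xi=(\xi_1,\xi')=x/|x|^2$ and set
$$
\mathcal T_s:=\{\xi:\rho_K(x)\le s|x|^2\},\qquad
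\cA(\alpha,s):=\big|\{\xi':|\xi'|\le2,\ (\alpha,\xi')\in\mathcal T_s\}\big|-\big|\{\xi':|\xi'|\le s\}\big|.
$$
When $K$ is the $t$-axis, $\mathcal T_s$ is the cylinder $\{|\xi'|\le s\}$.

\begin{lemma}\label{tube}
Let $K$ be normalized and $0<s\le\frac18$. Then $\cA(\alpha,s)\ge0$ for $|\alpha|\le\frac18$, and
$$
\int_{-s}^s\cA(\alpha,s)\,d\alpha\ge c\,s^N\,\hat b\big(\tfrac1{2s}\big)^2.
$$
\end{lemma}

\begin{proof}
Let $a\in\R^N$ and $M=s^2+|a|^2$. We claim that
\begin{equation}\label{ball}
a/M\in K\quad\Longrightarrow\quad B(a,s)\setminus\{0\}\subset\mathcal T_s.
\end{equation}
Indeed, $|\xi-a|\le s$ means $2\xi\cdot a\ge|\xi|^2+M-2s^2$, and therefore
$$
|\xi|^4\Big|x-\frac aM\Big|^2=|\xi|^2\Big(1-\frac{2\xi\cdot a}M+\frac{|\xi|^2(M-s^2)}{M^2}\Big)\le s^2\Big(\frac{2|\xi|^2}M-\frac{|\xi|^4}{M^2}\Big)\le s^2.
$$

Let $E$ be the set of $a=(\alpha,a')$ with $|a'|\le1$ and $a/(s^2+|a|^2)\in K$. For $|\alpha|\le\frac18$, the path $\tau\mapsto(\alpha,\tau)/(s^2+\alpha^2+\tau^2)$, $0\le\tau\le1$, starts on the horizontal axis. It ends in the disc of radius $\frac14$ around $(0,1)$, which misses $\pi(K)$. By (W), $E$ contains a point with first coordinate $\alpha$, and \eqref{ball} gives $\cA(\alpha,s)\ge0$.

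Now let $(\alpha_1,a_1'),(\alpha_2,a'_2)\in E$ and $|\alpha|\le s$, and define $\eta\geq0$ by $s^2\eta^2=(\alpha_1-\alpha)^2+(\alpha_2-\alpha)^2$. If $\eta\le\frac12$, the slice of $\mathcal T_s$ at $\alpha$ contains the two balls of radius $s\sqrt{1-\eta^2}$ centered at $a_1'$ and $a_2'$. Estimating the measure of their union, we get
$$
\min\big(1,|a_1'-a_2'|/s\big)\le C\big(s^{1-N}\cA(\alpha,s)+\eta^2\big).
$$
This is trivial if $\eta>\frac12$. We apply Lemma \ref{chain} in the variable $\alpha/s\in[-1,1]$ and optimize in $k$. Since $0\in E$,
$$
\min(1,|a'|/s)^2\le Cs^{-N}\int_{-s}^s\cA(\cdot,s)\qquad\text{for all }(\alpha,a')\in E\text{ with }|\alpha|\le s.
$$
Finally, every $(t,z)\in K\cap B_{1/(2s)}$ equals $a/(s^2+|a|^2)$ for some $a\in B_s$, and then $|a'|/s\ge s|z|$.
\end{proof}

\section{Some preliminary results on the ground state}\label{s:prelim}

Let $w>0$ be an extremal of \eqref{HS}, normalized so that
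$$
-\Delta w=r^{-\s}w^{p-1},\qquad E_0:=\int|\n w|^2=\int r^{-\s}w^p=S^{\frac p{p-2}}.
$$
We use the following known facts. After a translation, $w$ is a continuous function of $(|t|,r)$, comparable to $\jx^{2-N}$, see \cite{FMS}. Moreover $r^\nu w$, as a function on the hyperbolic half-plane $\{(t,r):r>0\}$, is radial about some point, see \cite{MS,CFMS}. After a dilation this point is $(0,1)$, which means that
$$
w=\la^\nu F(s),\qquad\la:=\frac2{1+|x|^2},\qquad s:=\la r\in[0,1].
$$
Here $F$ is positive and continuous on $[0,1]$ and smooth on $(0,1)$. For any function $H$ one has
\begin{equation}\label{sphere}
\Delta\big(\la^\nu H(s)\big)=\la^{\nu+2}\big[s^{2-N}\big(s^{N-2}(1-s^2)H'\big)'-\nu(\nu+1)H\big].
\end{equation}
For $H=F$ the bracket equals $-s^{-\s}F^{p-1}$. So $s^{N-2}F'$ has a limit at $0$, which vanishes because $F$ is bounded. Integrating this equation, and then differentiating it repeatedly, we get
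\begin{equation}\label{Fest}
F'(s)=-(c+o(1))s^{1-\s}\ \text{ as }s\to0,\qquad|F^{(j)}(s)|\le C_js^{2-\s-j}\ \text{ for }j\ge1,\ s\le\tfrac12.
\end{equation}

On functions of $(t,r)$ we define $\cL:=-\Delta+(N-2)r^{-2}-(p-1)r^{-\s}w^{p-2}$, so that the linearized operator at $w$ maps $\hat z_i\varphi$ to $\hat z_i\cL\varphi$. Applying $\de_{z_i}$ and $t\de_{z_i}-z_i\de_t$ to the equation of $w$ gives, for $r>0$,
\begin{equation}\label{jacobi}
\cL w_r=-\s r^{-\s-1}w^{p-1},\qquad\cL(tw_r-rw_t)=-\s t\,r^{-\s-1}w^{p-1}.
\end{equation}
We have $w_r\le0$, for otherwise Schwarz symmetrization in $z$ would strictly lower the quotient of $w$. The first equation in \eqref{jacobi} then shows that $w_r<0$ for $r>0$. We put
$$
V:=-\s r^{-\s-1}w^{p-1}w_r>0,\qquad T:=t-\frac{rw_t}{w_r},\qquad\varpi:=r^{-\s}\la^{N-\s}.
$$
Geometrically, $(T(x),0)$ is the point where the normal at $x$ to the level set of $w$ meets the axis. By \eqref{jacobi},
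\begin{gather}
w_r\cL(w_r\psi)=-\dv(w_r^2\n\psi)+V\psi\qquad\text{for all }\psi=\psi(t,r),\label{gs}\\
\dv(w_r^2\n T)=V(T-t)=\tfrac\s p\,\de_t(r^{-\s}w^p).\label{Teq}
\end{gather}

\subsection{Test functions built from the distance}
Let $s_0\in(0,\frac14)$ be a small number, to be fixed below. Set
$$
F_1(s):=F(0)+\zeta(s/s_0)\big(F(s)-F(0)\big),\qquad W_0:=w-\la^\nu F_1(\la r),
$$
where $F_1=F(0)$ on $[2s_0,\infty)$, and
$$
W(x,\tau):=\la^\nu F_1(\la\tau)+W_0(x)\qquad(\tau\ge0).
$$
The set $\{s\ge s_0\}$ is a compact subset of $\{r>0\}$ and contains the support of $W_0$. Hence $W$ is smooth in $x$, and $W(x,r)=w(x)$. We introduce the weights
$$
q_D:=-\de_\tau(\tau^{-\s}W^p),\qquad q_E:=2W_\tau(\Delta_xW-W_{\tau\tau}),\qquad q_0:=\tfrac1pq_D-\tfrac12q_E.
$$
For a closed set $K\ni0$ and a weight $q$, we define
$$
\cG[q]:=\int_{\R^N}\int_{\rho_K(x)}^{r}q(x,\tau)\,d\tau\,dx,
$$
where the inner integral is oriented. Only values $\tau\le|x|$ are involved. We call $q$ \emph{admissible} if, for $0<\tau\le2\jx$, we have $q=\tau^{-\s-1}\la^{N-\s}a$, where $a$ is smooth and invariant under rotations of $z$, $\inf a>0$, and
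\begin{equation}\label{adm}
|\n_x^j(a-a_\infty)|\le C\jx^{\s-2-j}\qquad(0\le j\le3)
\end{equation}
for some constant $a_\infty>0$.

\begin{lemma}\label{energy}
If $s_0$ is small enough, then $w/2\le W\le2w$, and the weights $q_D$, $4^{-p}q_D-q_E$ and $q_0$ are admissible. If $0\in K$ and $\|w\|_K<\infty$, then $u_K(x):=W(x,\rho_K(x))$ belongs to $\cD^{1,2}(\R^N)$, and
\begin{equation}\label{exact}
\int|\n u_K|^2=E_0+\cG[q_E],\qquad\|u_K\|_K^p=E_0+\cG[q_D].
\end{equation}
\end{lemma}

\begin{proof}
Clearly $W=\la^\nu(F(s)+O(s_0^{2-\s}))$. Put $\tilde s=\la\tau$. For $\tau\le2\jx$ we have $\tilde s^2\le8\la$. The function $W_\tau$ vanishes for $\tilde s\ge2s_0$. For $\tilde s\le2s_0$, \eqref{sphere} and \eqref{Fest} give, with $C$ independent of $s_0$,
$$
|W_\tau|\le C\la^{\nu+1}\tilde s^{1-\s},\qquad
|W_{\tau\tau}|+|\Delta_xW|\le C\la^{\nu+2}\tilde s^{-\s}+C\la^{\nu+1}\tilde s^{2-\s}\le C\la^{\nu+2}\tilde s^{-\s}.
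$$
So the factors $a$ of $q_D$ and $q_E$ are $\s F(s)^p+O(s_0^{2-\s})$ and $O(s_0^{2-\s})$ respectively. This gives the required positivity.

By \eqref{Fest}, the $x$-derivatives of these factors are bounded on bounded sets. For large $|x|$, where $W_0=0$, each factor has the form $\mathrm{const}+H_1(\tilde s)+H_2(\tilde s)\tilde s^2/\la$ with $|H_i^{(j)}(\tilde s)|\le C\tilde s^{2-\s-j}$. As $\tilde s\le4/\jx$, we obtain \eqref{adm}.

The second identity in \eqref{exact} is immediate. For the first, note that $K$ is a null set, so $\rho=\rho_K+\eta$ satisfies $|\n\rho|=1$ a.e., for $0<\eta<1$. Let
$$
X(x,\tau):=2\int_0^\tau (W_\tau\n_xW)(x,\tau')\,d\tau',\qquad e:=|\n_xW|^2+W_\tau^2-\dv_xX.
$$
Then $\de_\tau e=-q_E$ and
$$
\big|\n[W(x,\rho)]\big|^2=e(x,\rho)+\dv[X(x,\rho)].
$$
The divergence integrates to zero, because $|X|\le C\jx^{3-2N}$. We subtract the same identity for the $t$-axis and let $\eta\to0$. Dominated convergence applies, since $|\n_xW|\le C\jx^{1-N}$ and $W_\tau^2+\tau|q_E|\le C\tau^{-\s}\la^{N-\s}$.
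\end{proof}

For a function $H(x,\tau)$ we write $\ov H(x)=H(x,r)$. Derivatives under the bar are taken before this substitution. Let
$$
P:=\ov{W_\tau},\qquad Z:=\ov{W_r}=w_r-P,\qquad\theta:=P/w_r.
$$
In $\{0<s<s_0\}$ we have
$$
P=\la^{\nu+1}F'(s),\qquad Z=-\la^\nu s(\nu F+sF'),\qquad rw_t=tZ,\qquad T=\theta t.
$$
We now fix $s_0=s_0(N,\s)$ so small that Lemma \ref{energy} holds and that, in this region, $-P$ is comparable to $\la^{\nu+1}s^{1-\s}$ and $-Z$ to $\la^\nu s$. There we have $0<\theta<1$, $PZ\le Cr^2\la\varpi$ and $w_r^2\n\theta=Z\n P-P\n Z$. Also $r^j|\n^jP|\le C|P|$ and $r^j|\n^jZ|\le C|Z|$ for $j=1,2$. Since $\{s\ge s_0\}$ is compact, it follows that in all of $\{r>0\}$
\begin{equation}\label{theta}
\begin{gathered}
|\theta|\le C,\qquad P^2\le C\varpi,\\
V(1-\theta)^2+w_r^2|\n\theta|^2+r^{-1}w_r^2|\n\theta|+|\dv(w_r^2\n\theta)|\le C\la\varpi.
\end{gathered}
\end{equation}
Moreover, for fixed $t$, $\theta\le Cr^{\s-2}\to0$ as $r\to\infty$.

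\subsection{A quadratic form}
The next result says that every non-affine displacement $f$ of the axis lowers the energy at second order.

\begin{proposition}\label{rigid}
Let $f\in H^1_{loc}(\R;\R^{N-1})$ satisfy $\int\varpi\big(|f'(t)|^2+\la|f(t)|^2\big)dx<\infty$. Suppose that
$$
Q(f,\varphi):=\int\Big[\varphi\cdot\cL\varphi-2f\cdot\big(P\cL\varphi+\s r^{-\s-1}w^{p-1}\varphi\big)-r\,\ov{q_0}\,|f'|^2-\ov{\de_rq_0}\,|f|^2\Big]dx\ge0
$$
for all $\varphi=\varphi(t,r)\in C_c^\infty(\{r>0\};\R^{N-1})$. Then $f$ is affine.
\end{proposition}

\begin{proof}
Put
$$
\cE(f,g):=\int w_r^2|\n g|^2+V|g-f|^2,\qquad\mathcal N(f):=\frac\s p\int r^{-\s}w^p|f'|^2.
$$

\noindent\textbf{Step 1.} We show that
\begin{equation}\label{Qid}
Q(f,w_r\psi)=\cE(f,\theta f-\psi)-\mathcal N(f)\qquad\text{for }\psi=\psi(t,r)\in C_c^\infty(\{r>0\};\R^{N-1}).
\end{equation}
The terms containing $\psi$ agree by \eqref{gs}, so we may take $\psi=0$. Let $\mathcal M=2\de_r+(N-2)/r$. For $H=H(t,r,\tau)$, and for functions $H_1,H_2$ of $(t,r)$,
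$$
\ov{H_{\tau\tau}-\Delta_xH}=-\Delta\ov H+\mathcal M\ov{H_\tau},\qquad H_1\mathcal MH_2+H_2\mathcal MH_1=2\dv_z(H_1H_2\hat z).
$$
We have $q_0=\frac\s p\tau^{-\s-1}W^p+W_\tau Y$ with $Y=W_{\tau\tau}-\Delta_xW-\tau^{-\s}W^{p-1}$. Taking $H=W$ and $H=W_r$, we find $\ov Y=\mathcal MP$ and $\ov{Y_r}=\cL Z+\mathcal M\ov{W_{r\tau}}$. Hence, by \eqref{gs} and $Z=w_r(1-\theta)$,
\begin{align*}
\ov{q_0}&=\tfrac\s pr^{-\s-1}w^p+\dv_z(P^2\hat z),\\
\ov{\de_rq_0}&=\s r^{-\s-1}w^{p-1}Z+P\cL Z+2\dv_z(P\ov{W_{r\tau}}\hat z)\\
&=\theta\dv(w_r^2\n\theta)-V(1-\theta)^2+2\dv_z(P\ov{W_{r\tau}}\hat z).
\end{align*}
We integrate by parts in $z$. There are no boundary terms, because $rP^2$ and $P\ov{W_{r\tau}}$ are $O(r\varpi)$. This gives
$$
Q(f,0)+\mathcal N(f)=\int P^2|f'|^2+\big[V(1-\theta)^2-\theta\dv(w_r^2\n\theta)\big]|f|^2.
$$
This integrand differs from that of $\cE(f,\theta f)$ by the divergence of $X=\theta|f|^2w_r^2\n\theta$. By \eqref{theta}, both integrands and $|X|/r$ are integrable. The cut-off functions $\chi_k=(1-\zeta(kr))\zeta_k$ satisfy $|\n\chi_k|\le C/r$, so $\int X\cdot\n\chi_k\to0$. This proves \eqref{Qid}.

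\medskip\noindent\textbf{Step 2.} Let
$$
D_f(x):=(T-t)\int_t^T|f'|^2-|f(T)-f(t)|^2,\qquad T=T(x).
$$
By the Cauchy-Schwarz inequality, $D_f\geq0$. We claim that $f\circ T\in H^1_{loc}(\{r>0\})$ and
\begin{equation}\label{comp}
\cE(f,f\circ T)+\int VD_f\le\mathcal N(f).
\end{equation}
Suppose first that $f'\in C_c^\infty$, and let $H$ be a primitive of $|f'|^2$, which is bounded. We multiply the first equality in \eqref{Teq} by $\chi_kH(T)$ and integrate by parts. In $\{s<s_0\}$ we have $w_r^2\n T=w_r^2\theta\,\n t+tw_r^2\n\theta$. The term containing $\n\chi_k$ therefore tends to zero, by \eqref{theta}, $w_r\in L^2$ and $|\de_t\chi_k|\le C/k$. Thus
$$
\int w_r^2|\n(f\circ T)|^2+\int V(T-t)H(T)=0.
$$
The second equality in \eqref{Teq} gives $-\int V(T-t)H(t)=\mathcal N(f)$. Adding, we get \eqref{comp} with equality.

In general, choose $f_j$ with $f_j'\in C_c^\infty$, $f_j(0)=f(0)$ and $\mathcal N(f_j-f)\to0$. Then $f_j\to f$ locally uniformly, and the claim follows from weak lower semicontinuity and Fatou's lemma.

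\medskip\noindent\textbf{Step 3.} By \eqref{theta} and \eqref{comp}, the function $\psi=\theta f-f\circ T$ has finite norm $(\int w_r^2|\n\psi|^2+V|\psi|^2)^{1/2}$. It is a limit in this norm of functions of $(t,r)$ in $C_c^\infty(\{r>0\})$. To see this, first truncate its components. Then cut off at infinity, using $w_r\in L^2$. Next cut off near the axis, using that $w_r^2/(r^2V)$ is bounded on bounded sets, and finally mollify.

Hence \eqref{Qid} and the hypothesis give $\cE(f,f\circ T+\psi_1)\ge\mathcal N(f)$ for all test functions $\psi_1(t,r)$. Comparing with \eqref{comp}, we find that $D_f\equiv0$ and that $g=f\circ T$ solves
\begin{equation}\label{geq}
-\dv(w_r^2\n g)+V(g-f)=0\qquad\text{in }\{r>0\}.
\end{equation}
Since $D_f\equiv0$, $f'$ is constant between $t$ and $T(t,r)$. As $T=\theta t\to0$ when $r\to\infty$, $f'$ is constant on each of the half-lines $t>0$ and $t<0$. By \eqref{geq}, $g$ is of class $C^1$. For large $r$ we have $T(0,r)=0$ and $\de_tT(0,r)=\theta(0,r)>0$. Therefore $f$ is differentiable at $0$, and so it is affine.
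\end{proof}

\section{Stability of the straight line}\label{s:key}

Let $U_{y,\e}(x):=\e^\nu(\e^2+|x-y|^2)^{-\nu}$. This section is devoted to the following result.

\begin{proposition}\label{key}
There are $\d_0,c_0,C_0>0$, depending only on $N$ and $\s$, with the following property. Let $K$ be a closed set containing a loop $\gamma$, and let $B(y,\e)$ be $\d_0$-flat for $(K,\gamma)$. Then there is $u\in\cD^{1,2}(\R^N)$ such that
$$
C_0^{-1}U_{y,\e}\le u\le C_0U_{y,\e}\qquad\text{and}\qquad J_K(u)\le S-c_0\sum_{j\ge0}2^{-j(N-\s)}\beta_K(y,2^j\e)^2.
$$
\end{proposition}

We need three lemmas on $\cG$. Sums over radii always run over powers of $2$.

\begin{lemma}\label{shell}
Let $R\ge1$. Let $q\ge0$ be smooth on $\R^N\times(0,\infty)$, invariant under rotations of $z$, and zero for $|x|\ge R$. Suppose that $|\n_x^jq|\le AR^{-j}\tau^{-\s-1}$ for $0\le j\le3$. If $g$ is measurable and $|g|\le R$, then
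\begin{equation}\label{shear}
\int\!\!\int_{|z-g(t)|}^rq\,d\tau\,dx=\frac1{2(N-1)}\int\ov{\de_rq}\,|g|^2dx+O\big(AR^{N-\s-3}\|g\|_\infty^3\big).
\end{equation}
If $K$ is normalized, then $\cG[q]\ge-CAR^{N-\s}b(2R)^2$.
\end{lemma}

\begin{proof}
Let $\Phi(x,\tau)=\int_\tau^\infty q(x,\tau')d\tau'$. After a translation in each slice, the left side of \eqref{shear} becomes $\int[\Phi((t,z+g(t)),r)-\Phi(x,r)]dx$. We expand in $g$. By rotation invariance the linear term vanishes, and the quadratic term is $\frac1{2(N-1)}\int|g|^2\,\ov{\Delta_z\Phi}$. Now \eqref{shear} follows from
$$
\int\ov{\Delta_z\Phi}\,dz=\int_0^\infty\!\!\int_{|z|<\tau}\Delta_zq\,dz\,d\tau=\int\ov{\de_rq}\,dz.
$$
If $b(2R)\le\frac1{16}$, we take $g$ from \eqref{select} and use $\rho_K\le|z-g(t)|$ to get the last assertion. Otherwise it follows from $\cG[q]\ge-\int\ov\Phi\ge-CAR^{N-\s}$.
\end{proof}

When we apply this lemma to a piece of an admissible weight, we first multiply the piece by $\zeta(\tau/\jx)$. This changes neither $\cG$ nor the barred quantities.

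\begin{lemma}\label{tail}
Let $q$ be admissible. There are $R_1,c,C>0$, depending on $q$, such that for every normalized $K$ and every dyadic $R\ge R_1$ with $b(512R)\le\frac1{16}$,
$$
\cG[(1-\zeta_R)q]\ge c\sum_{R'\ge R}(R')^{\s-N}b(R')^2-CR^{\s-N}b(512R)^2.
$$
\end{lemma}

\begin{proof}
In this proof $\xi=x/|x|^2$ and $s=\tau/|x|^2$. Put
$$
q_\infty:=a_\infty\tau^{-\s-1}(2/|x|^2)^{N-\s},\qquad\chi:=\zeta(32R\xi_1)\,\zeta(32Rs)\,\zeta(4R|\xi|).
$$
Then $q_\infty\,d\tau\,dx$ is a constant multiple of $s^{-\s-1}ds\,d\xi$. Also $\chi=0$ for $|x|\le2R$, and $\chi=1$ for $|x|\ge128R$, $\tau\le2\jx$.

Let $|\xi_1|,s\le\frac1{16R}$. We claim that $\zeta(4R|\xi|)=1$ if $|\xi'|\le s$, and also if $\xi\in\mathcal T_s$ and $|\xi'|\le2$. The first case is clear. In the second, $|x|\ge\frac13$. If we had $|x|\le4R$, then $|t|$ and $\rho_K(x)$ would be at most $|x|/4$. A point of $K$ nearest to $x$ would have norm at most $\frac54|x|$ and distance at least $|x|/2$ from the axis. This gives $b(8R)\ge\frac16$, which is excluded.

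By the claim and Lemma \ref{tube},
\begin{align}
\cG[\chi q_\infty]&\ge c\int_0^\infty\!\!\int_\R s^{-\s-1}\zeta(32Rs)\zeta(32R\alpha)\cA(\alpha,s)\,d\alpha\,ds
\ge c\int_0^{1/(32R)}s^{N-\s-1}\hat b\big(\tfrac1{2s}\big)^2ds\notag\\
&\ge c_1\sum_{R'\ge R}(R')^{\s-N}b(R')^2-CR^{\s-N}b(16R)^2.\label{gain}
\end{align}
In the last step we used that $\hat b\ge\frac12\hat b(R')$ on $[R',2R']$, and that
$b(R')^2\le b(16R)^2+4\sum_{16R\le R''\le R'}\hat b(R'')^2$.

Let $\eta\in(0,\frac12)$. By \eqref{adm}, the weight $q'=(1-\zeta_R)q-(1-\eta)\chi q_\infty$ is nonnegative if $R\ge R_1(\eta)$. We split it into the pieces $(\zeta_{R'/2}-\zeta_{R'/4})q'$, $R'\ge2R$. Lemma \ref{shell} applies to each piece, with radius $R'$ and $A=C(R')^{-2(N-\s)}$. For $R'\ge512R$ we have $\chi=1$ on the piece, so, enlarging $R_1(\eta)$, we may take $A=C\eta(R')^{-2(N-\s)}$. Therefore
$$
\cG[q']\ge-C_1\eta\sum_{R'\ge R}(R')^{\s-N}b(R')^2-CR^{\s-N}b(512R)^2,
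$$
with $C_1$ independent of $\eta$. We choose $\eta\le c_1/(4C_1)$ and add $(1-\eta)$ times \eqref{gain}.
\end{proof}

Given sets $K_n$, we write $\rho_n$, $b_n$ and $\cG_n$ for the associated objects.

\begin{lemma}\label{limit}
Let $K_n$ be normalized and $0<\d_n\to0$. Suppose that for each large dyadic $R$ the sequences $b_n(R)/\d_n$ and $\cG_n[\zeta_Rq_0]/\d_n^2$ are bounded above. Then there is $f\in H^1_{loc}(\R;\R^{N-1})$ such that, along a subsequence and for all large dyadic $R$,
\begin{gather}
\max\{|z-\d_nf(t)|:(t,z)\in K_n\cap B_R\}=o(\d_n),\label{conv}\\
\rho_n=r-\d_n\hat z\cdot f(t)+o(\d_n)\quad\text{locally uniformly in }\{r>0\},\label{rho}\\
\liminf_{n\to\infty}\frac{\cG_n[\zeta_Rq_0]}{\d_n^2}\ge\frac1{2(N-1)}\int r\zeta_R\,\ov{q_0}\,|f'|^2+\ov{\de_r(\zeta_Rq_0)}\,|f|^2.\label{liminf}
\end{gather}
\end{lemma}

\begin{proof}
Here constants may depend on $R$, and we write $\d=\d_n$. By \eqref{select} there are uniformly bounded measurable functions $f_n$ on $[-2R,2R]$ with $(t,\d f_n(t))\in K_n$. Let $d_n=|z-\d f_n(t)|\ge\rho_n$. By \eqref{shear},
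\begin{equation}\label{split}
\cG_n[\zeta_Rq_0]=\frac{\d^2}{2(N-1)}\int\ov{\de_r(\zeta_Rq_0)}\,|f_n|^2+O(\d^3)+\mathcal H_n,\qquad\mathcal H_n:=\int\!\!\int_{\rho_n}^{d_n}\zeta_Rq_0\,d\tau\,dx.
\end{equation}
Thus $0\le\mathcal H_n\le C\d^2$. On $B_{2R}$, both $\rho_n$ and $d_n$ equal $r+O(\d)$. Hence
\begin{equation}\label{Hn}
\mathcal H_n\ge(1-o(1))\int\psi\,(d_n^2-\rho_n^2)
\end{equation}
for every $\psi=\psi(t,r)\in C_c^\infty(\{r>0\})$ with $0\le\psi\le\zeta_R\ov{q_0}/(2r)$. Moreover, for every $(t',\d a)\in K_n$,
\begin{equation}\label{hopf}
d_n^2-\rho_n^2\ge\d\,(a-f_n(t))\cdot\big(2z-\d a-\d f_n(t)\big)-(t-t')^2.
\end{equation}

\noindent\textbf{Compactness.} Let $\cA_n(t)=\int_{1\le r\le2}(d_n^2-\rho_n^2)dz$. By \eqref{Hn}, $\int_{|t|\le R/2}\cA_n\le C\d^2$. For $(t',\d a)\in K_n\cap B_R$ we have $|a|\le C$. We integrate \eqref{hopf} over the part of $\{1\le r\le2\}$ where $z\cdot(a-f_n(t))\ge\frac12|a-f_n(t)|$, and obtain
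$$
\d|a-f_n(t)|\le C\big(\cA_n(t)+(t-t')^2\big).
$$
Now apply Lemma \ref{chain} on an interval $I\subset[-R/2,R/2]$ of length $l\ge\d^{2/3}$, with $k=\lceil l^{3/2}/\d\rceil$. It shows that
$$
\diam\{a:(t',\d a)\in K_n\cap B_R,\ t'\in I\}\le C\sqrt l.
$$
The Arzel\`a-Ascoli argument and a diagonal extraction give a continuous $f$ satisfying \eqref{conv}. In particular $f_n\to f$ uniformly. For bounded $x$, a nearest point $(t',\d a)\in K_n$ has $|t-t'|=O(\sqrt\d)$, and $|z-\d a|\le\rho_n\le d_n$. This proves \eqref{rho}.

\medskip\noindent\textbf{Lower bound.} Let $v\in C_c^\infty((-2R,2R);\R^{N-1})$. We use \eqref{hopf} with $t'=t+\d\,z\cdot v(t)$ and $a=f_n(t')$. For locally bounded measurable $H$, a change of variable in $t$ gives
$$
\int\psi\,\big(H(t',z)-H(t,z)\big)dx=-\d\int\de_t(\psi\,z\cdot v)\,H\,dx+O(\d^2),
$$
where the error depends on $H$ only through a local bound. We apply this to $H=z\cdot f_n$ and $H=|f_n|^2$. With $\Psi(t)=\frac1{N-1}\int\psi r^2dz$, we find
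$$
\liminf_{n\to\infty}\d^{-2}\mathcal H_n\ge\int_\R\big[-2(\Psi v)'\cdot f-\Psi|v|^2\big]dt.
$$
The left side is finite, and $v$, $\psi$ and $R$ are arbitrary. So $f\in H^1_{loc}$, and the supremum over $v$ of the right side is $\int_\R\Psi|f'|^2$. Letting $\psi$ increase to $\zeta_R\ov{q_0}/(2r)$ and using \eqref{split}, we get \eqref{liminf}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Choose a dyadic $R_1$ for which Lemma \ref{tail} holds for the three admissible weights of Lemma \ref{energy}, and let $R_0=512R_1$. By translation and scaling we may take $y=0$ and $\e=R_0$. We choose as $t$-axis a line realizing $\beta_K(0,R_0)$.

If the proposition fails, there are normalized sets $K_n$ with
\begin{equation}\label{best}
b_n(R_0)\le R_0\,\beta_{K_n}(0,R_0)\to0
\end{equation}
such that, with $\d_n^2:=\sum_{R\ge1}R^{\s-N}b_n(R)^2\le C$,
\begin{equation}\label{contra}
J_{K_n}(u)>S-\d_n^2/n\qquad\text{for all }u\in\cD^{1,2}(\R^N)\text{ with }w/4\le u\le4w.
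\end{equation}
Here $\d_n>0$. Otherwise $K_n$ would be the axis, by \eqref{select}, and $u=w$ would violate \eqref{contra}. By definition, $b_n(R)=O(\d_n)$ for each fixed $R$.

\medskip\noindent\textbf{Step 1: $\d_n\le Cb_n(R_0)$.} For large $n$, \eqref{contra} gives $J_{K_n}(w)\ge S/4$, that is, $\|w\|_{K_n}^p\le2^pE_0$. Let
$$
u_n:=u_{K_n},\qquad E_n:=\int|\n u_n|^2,\qquad D_n:=\|u_n\|_{K_n}^p\le4^pE_0.
$$
For each of our three weights $q$, we apply Lemma \ref{shell} to $\zeta_{R_1}q$ and Lemma \ref{tail} to the rest. We get $\cG_n[q]\ge c\d_n^2-Cb_n(R_0)^2$. By \eqref{exact},
$$
D_n-E_0\ge c\d_n^2-Cb_n(R_0)^2,\qquad E_n-E_0\le4^{-p}(D_n-E_0)+Cb_n(R_0)^2.
$$
By \eqref{contra}, $E_n\ge SD_n^{2/p}-o(\d_n^2)$. By concavity, $SD^{2/p}\ge E_0+2\cdot4^{-p}(D-E_0)$ for $E_0\le D\le4^pE_0$. It follows that $D_n-E_0\le Cb_n(R_0)^2+o(\d_n^2)$. Therefore
\begin{equation}\label{doubling}
\d_n\le Cb_n(R_0)\to0\qquad\text{and}\qquad D_n=E_0+O(\d_n^2).
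\end{equation}

Put $I_n(v)=\frac12\big(\int|\n v|^2-E_0\big)-\frac1p\big(\|v\|_{K_n}^p-E_0\big)$, so that $I_n(u_n)=-\cG_n[q_0]$. Expanding $SD^{2/p}$ at $D=E_0$, we deduce from \eqref{contra} that
\begin{equation}\label{In}
I_n(v_n)\ge-o(\d_n^2)\qquad\text{whenever }w/4\le v_n\le4w\text{ and }\|v_n\|_{K_n}^p=E_0+o(\d_n).
\end{equation}
In particular $\cG_n[q_0]\le o(\d_n^2)$.

\medskip\noindent\textbf{Step 2: passage to the limit.} By the last inequality and Lemma \ref{tail}, the hypotheses of Lemma \ref{limit} hold. Let $f$ be the limit it provides. We may also assume that $b_n(R)/\d_n\to b_\infty(R)$ for every dyadic $R$. Then
$$
\sum_{R\ge1}R^{\s-N}b_\infty(R)^2\le1,\qquad\max_{|t|\le R}|f|\le2R\,b_\infty(2R).
$$
Since $\int\la\varpi\,dz\le C(1+|t|)^{\s-N-3}$, we get $\int\la\varpi|f|^2<\infty$. By \eqref{liminf} and Lemma \ref{tail}, for all large dyadic $R$,
$$
0\ge\liminf_{n\to\infty}\frac{\cG_n[q_0]}{\d_n^2}\ge\frac1{2(N-1)}\int\Big[r\zeta_R\ov{q_0}|f'|^2+\ov{\de_r(\zeta_Rq_0)}|f|^2\Big]-CR^{\s-N}b_\infty(512R)^2.
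$$
Admissibility gives $r\ov{q_0}\ge c\varpi$. It also gives $|\ov{\de_r(\zeta_Rq_0)}|\le C\la\varpi$ uniformly in $R$, because $\n_z(\zeta_Rq_0)$ vanishes at $z=0$. Letting $R\to\infty$, we obtain $\int\varpi|f'|^2<\infty$ and
\begin{equation}\label{full}
\liminf_{n\to\infty}\frac{\cG_n[q_0]}{\d_n^2}\ge\frac1{2(N-1)}\int r\,\ov{q_0}\,|f'|^2+\ov{\de_rq_0}\,|f|^2.
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.} Let $\varphi$ be as in Proposition \ref{rigid}, and let $v_n=u_n+\d_n\hat z\cdot\varphi$. By \eqref{rho}, on the support of $\varphi$,
$$
u_n=w-\d_nP\,\hat z\cdot f+o(\d_n),\qquad\rho_n^{-\s}=r^{-\s}+\s\d_nr^{-\s-1}\hat z\cdot f+o(\d_n).
$$
Since $\hat z\cdot\varphi$ is odd in $z$, \eqref{In} applies to $v_n$. We expand $I_n(v_n)$, writing $\int\n u_n\cdot\n(\hat z\cdot\varphi)=-\int u_n\Delta(\hat z\cdot\varphi)$, and average over $\hat z$. This gives
$$
I_n(v_n)=-\cG_n[q_0]+\frac{\d_n^2}{2(N-1)}\int\Big[\varphi\cdot\cL\varphi-2f\cdot\big(P\cL\varphi+\s r^{-\s-1}w^{p-1}\varphi\big)\Big]+o(\d_n^2).
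$$
From \eqref{In} and \eqref{full} we get $Q(f,\varphi)\ge0$. By Proposition \ref{rigid}, $f$ is affine, and $f(0)=0$ because $0\in K_n$. Then \eqref{conv} shows that $\beta_{K_n}(0,R_0)=o(\d_n)$. This contradicts \eqref{best} and \eqref{doubling}.
\end{proof}

\section{Existence of minimizers for $\mu_h(\O,\G)$}\label{s:exist}

We argue by contraposition. In this section $\G$ is a Jordan curve, and we draw consequences from the assumptions
\begin{equation}\label{hyp}
\mu_h(\O,\G)\ge S,\qquad h\le d^{-2},\qquad\dist(\G,\de\O)>3d.
\end{equation}
The last two hold for all small $d>0$. Testing the first with cut-off functions, we find
\begin{equation}\label{morrey}
\int_{B(y,a)}\rho_\G^{-\s}\le Ca^{N-\s}\qquad\text{for }y\in\G,\ a\le2d.
\end{equation}

\begin{lemma}\label{improve}
Assume \eqref{hyp}. Let $y\in\G$, and let $\gamma$ be a loop with $\gamma\cap B(y,d)\subset\G$. If $\e\le d/8$ and $B(y,\e)$ is $\d_0$-flat for $(\G,\gamma)$, then
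\begin{equation}\label{beta}
\beta_\G(y,4\e)\le C\omega(\e/d).
\end{equation}
Moreover, there is $\vartheta=\vartheta(N,\s)\in(0,\frac18)$ such that, if $\e\le\vartheta d$, all balls $B(y',\e')$ with $y'\in\G\cap B(y,\e)$ and $\e/2\le\e'\le2\e$ are $\d_0$-flat for $(\G,\gamma)$.
\end{lemma}

\begin{proof}
By scaling, let $y=0$ and $d=1$. If $\gamma\subset B_1$, put $K=\G\cap B_1$. Otherwise, consider the finitely many maximal subpaths of $\gamma$ in the open unit ball which meet $B_\e$. Close each of them by an arc of a great circle of $\de B_1$. The sum of the resulting loops differs from $\gamma$ by a loop avoiding $B_\e$, whose winding number is zero by (W). So one of these loops has nonzero winding number, and we let $K$ be the union of $\G\cap B_1$ and the corresponding great circle.

In both cases Proposition \ref{key} gives a function $u$, comparable to $U_{0,\e}$, with
$$
J_K(u)\le S-c\beta_\G(0,4\e)^2.
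$$
We have $\rho_K=\rho_\G$ in $B_{1/2}$ and $\rho_K\ge|x|/2$ outside $B_2$. Also $\int_{B_2}\rho_K^{-\s}\le C$ by \eqref{morrey}, and $\|u\|_K\ge c$ because $\rho_K\le|x|$. With $\chi=\zeta_{1/4}$ we obtain
\begin{equation}\label{cut}
\begin{gathered}
\int|\n(\chi u)|^2=\int\chi^2|\n u|^2-\int u^2\chi\Delta\chi\le\int|\n u|^2+C\e^{N-2},\\
\|\chi u\|_\G^2\ge\|u\|_K^2-C\e^{N-\s},\qquad\int\chi^2u^2\le C\omega(\e)^2.
\end{gathered}
\end{equation}
As $\e^{N-2}\le\omega(\e)^2$, \eqref{hyp} yields $J_K(u)\ge S-C\omega(\e)^2$. This proves \eqref{beta}.

Choose $\vartheta$ so that $C\omega(\vartheta)\le\d_0/16$ in \eqref{beta}, and let $L$ realize $\beta_\G(y,4\e)$. Then $\G\cap B(y',\e')$ lies within $\d_0\e/2\le\d_0\e'$ of the line through $y'$ parallel to $L$. The winding number does not change as $(y,\e)$ moves linearly to $(y',\e')$, with the line kept parallel to $L$.
\end{proof}

\begin{proposition}\label{regular}
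Assume \eqref{F} and \eqref{hyp}. Then every ball $B(y,\e)$ with $y\in\G$ and $\e\le\vartheta d$ is $\d_0$-flat for $(\G,\G)$. Through each $y\in\G$ there is a line $L_y$ such that
\begin{equation}\label{camp}
\dist(x,L_y)\le C|x-y|\sum_{j\ge0}\beta_\G(y,2^{-j}|x-y|)\qquad\text{for }x\in\G,\ 0<|x-y|\le\vartheta d.
\end{equation}
Moreover $\ell(\G)\ge c_1d$, with $c_1=c_1(N,\s)>0$.
\end{proposition}

\begin{proof}
We first find one flat ball. By \eqref{F} there are $y_0\in\G$ and $\e_0<\min(d,\frac12\diam\G)$ with $\beta_\G(y_0,\e_0)\le\vartheta\d_0/8$. Let $\gamma_0\subset\G\cap B(y_0,\e_0)$ be an arc from $y_0$ to a point $y_1\in\de B(y_0,\e_0)$. We close it by a half-circle with diameter $[y_0,y_1]$ and call the resulting loop $\gamma$. Let $y\in\gamma_0$ have the same projection as $\frac12(y_0+y_1)$ on the line realizing $\beta_\G(y_0,\e_0)$. Let $L$ be the parallel line through $y$, and let $d'=\e_0/4$.

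Then $\gamma\cap B(y,d')\subset\G$. Under $\pi_L$, the arc $\gamma_0$ passes below the point $(0,\vartheta d'/2)$, and the half-circle returns above it. So $B(y,\vartheta d')$ is $\d_0$-flat for $(\G,\gamma)$. By repeated use of Lemma \ref{improve} with $d'$ in place of $d$, so is $B(y,\e)$ for every $\e\le\vartheta d'$. For small $\e$, the loop formed by the half-circle and $\G\setminus\gamma_0$ avoids $B(y,\e)$. Such a ball is therefore $\d_0$-flat for $(\G,\G)$.

We now apply Lemma \ref{improve} repeatedly with $\gamma=\G$. Flatness passes to all radii up to $\vartheta d$ and, since $\G$ is connected, to all centers. Hence $\beta_\G(y,\e)\le4\beta_\G(y,4\e)\le C\omega(\e/d)$ for all $y\in\G$ and $\e\le\vartheta d$.

The curve has a point at distance $\e/2$ from $y$. So the lines realizing $\beta_\G(y,\e)$ and $\beta_\G(y,\e/2)$ make an angle at most $C\beta_\G(y,\e)$, and the same holds for radii in between. These lines thus converge to a line $L_y$ as $\e\to0$, and \eqref{camp} follows. Summing the series, we get
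$$
\dist(x,L_y)\le C|x-y|\,\omega(|x-y|/d)\le|x-y|\,\omega(C^2|x-y|/d).
$$
For $|x-y|\ge\vartheta d$ this is trivial, after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take $c\le c_1^2/4$ and $C\ge7/c_1$, and suppose that $\mu_h(\O,\G)\ge S$. Then \eqref{hyp} holds for small $d$, so $\ell(\G)>0$ by Proposition \ref{regular}. But then \eqref{hyp} also holds with $d=2\ell(\G)/c_1$, and the proposition gives $\ell(\G)\ge2\ell(\G)$, which is absurd. The assertion on minimizers follows from Proposition \ref{attain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose that $\mu_h(\O,\G)\ge S$, and fix $d$ as in \eqref{hyp}. Let $\Lambda=h(y_0)$ if $N\ge4$, and $\Lambda=-\mathbf m(y_0)$ if $N=3$. We shall prove that
\begin{equation}\label{goal}
\Lambda\ge0\qquad\text{and}\qquad\limsup_{y\to y_0,\ \e\to0}\frac{\beta_\G(y,\e)^2}{\omega(\e)^2}\le C\Lambda.
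\end{equation}
By \eqref{camp}, this implies $\kappa_\omega(y_0)^2\le C\Lambda$. The theorem then follows, with the help of Proposition \ref{attain}.

Let $y\in\G$, $y\to y_0$ and $\e\to0$. The terms $O(\cdot)$ and $o(\cdot)$ below may depend on $\O$, $\G$ and $h$. Propositions \ref{regular} and \ref{key}, the latter with $K=\G$, give $u$ comparable to $U_{y,\e}$ with $J_\G(u)\le S-c_0\beta_\G(y,\e)^2$. By \eqref{morrey}, $c\le\|u\|_\G\le C$ for small $\e$.

\medskip\noindent\textbf{Case $N\ge4$.} Let $\chi=\zeta_d(\cdot-y_0)$. For small $\e$, the integral $\int\chi^2u^2$ lies between $c\,\omega(\e)^2$ and $C\omega(\e)^2$. The part of it outside a fixed neighborhood of $y_0$ is $O(\e^{N-2})=o(\omega(\e)^2)$. Testing \eqref{hyp} with $\chi u$ and estimating as in \eqref{cut}, we find
$$
c\,\beta_\G(y,\e)^2\le\int h\chi^2u^2+O(\e^{N-2})=\big(h(y_0)+o(1)\big)\int\chi^2u^2.
$$
This is \eqref{goal}.

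\medskip\noindent\textbf{Case $N=3$.} Let $\phi=\|u\|_\G^{1-p}\rho_\G^{-\s}u^{p-1}\mathbf 1_{B(y_0,d)}$. For $v\in H_0^1(\O)$, H\"older's inequality and \eqref{hyp} give $(\int\phi v)^2\le\|v\|_\G^2\le S^{-1}\int(|\n v|^2+hv^2)$. By duality,
$$
\iint G(x,x')\phi(x)\phi(x')\le\frac1S.
$$
On the other hand,
$$
\iint\frac{\phi(x)\phi(x')}{4\pi|x-x'|}\ge\frac{(\int\phi u)^2}{\int|\n u|^2}=\frac{1-O(\e^{3-\s})}{J_\G(u)}\ge\frac1S+c\,\beta_\G(y,\e)^2-o(\e).
$$
The function $4\pi G(x,x')-|x-x'|^{-1}$ extends continuously to $\O\times\O$, with value $\mathbf m(y_0)$ at $(y_0,y_0)$. By \eqref{morrey} and $\rho_\G\le|x-y|$, we have $c\sqrt\e\le\int\phi\le C\sqrt\e$. The integral of $\phi$ outside a fixed neighborhood of $y_0$ is $O(\e^{5/2-\s})=o(\sqrt\e)$. Subtracting the two inequalities, we obtain
$$
c\,\beta_\G(y,\e)^2\le\big(-\mathbf m(y_0)+o(1)\big)\Big(\int\phi\Big)^2,
$$
which is again \eqref{goal}.
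\end{proof}

\section{Nonexistence of minimizers for large potentials}\label{s:non}

\begin{proposition}\label{upper}
There is $B=B(N,\s)$ such that \eqref{AB} holds for every Jordan curve with $\ell(\G)>1$.
\end{proposition}

\begin{proof}
Otherwise there are curves $\G_n$ with $\ell(\G_n)>1$, and open balls $\O_n$ containing their unit neighborhoods, such that the constant potential $n$ satisfies $\mu_n:=\mu_n(\O_n,\G_n)<S$. Write $\rho_n=\rho_{\G_n}$. By Lemma \ref{graph} and Proposition \ref{attain}, there are positive minimizers $u_n\in H^1_0(\O_n)$, and
\begin{equation}\label{EL}
-\Delta u_n+nu_n=\mu_n\rho_n^{-\s}u_n^{p-1},\qquad\|u_n\|_{\G_n}=1.
\end{equation}
We have $\int u_n^2\le S/n$. Lemma \ref{almost} then gives $\int|\n u_n|^2\to S$, so that $\mu_n\to S$ and $n\int u_n^2\to0$.

\medskip\noindent\textbf{Step 1: a weighted estimate.} Let $\eta_0\in(0,\frac12)$ be small. Let $B(x_n,\e_n)$ be a ball of least radius carrying mass $1-\eta_0$ for the measure $\rho_n^{-\s}u_n^pdx$. By the H\"older and Sobolev inequalities, $\int_{B(x_n,\e_n)}u_n^p\le C\e_n^\s$, so $\rho_n(x_n)\le C\e_n$. We place the origin at a point of $\G_n$ nearest to $x_n$, with coordinates as in Lemma \ref{graph}.

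Let $\alpha=1$ if $N=3$ and $\alpha=2$ if $N\ge4$. Then $\alpha<N-\s=\nu p$. Put $\psi=\max(1,|x-x_n|/\e_n)^{\alpha/p}$. We test \eqref{EL} with $\psi^2u_n$ and use Hardy's inequality $\nu^2\int|x-x_n|^{-2}v^2\le\int|\n v|^2$ for $v=\psi u_n$. This gives
$$
\Big(1-\frac{\alpha^2}{\nu^2p^2}\Big)\int|\n(\psi u_n)|^2+n\int\psi^2u_n^2\le S\int\rho_n^{-\s}\psi^2u_n^p\le S+S\eta_0^{1-2/p}\|\psi u_n\|_{\G_n}^2.
$$
By Lemma \ref{almost}, the left side is at least $c\|\psi u_n\|_{\G_n}^2$. Fixing $\eta_0$ small enough, we obtain
\begin{equation}\label{moment}
\int(1+|x|/\e_n)^\alpha\rho_n^{-\s}u_n^p\le C.
\end{equation}

By \eqref{eq:graph}, $\rho_n^{-\s}\le|z-g_n(t)|^{-\s}+C\omega(|x|)^2\rho_n^{-\s}$ for $|x|\le c$. This remains true for $|x|\ge c$ if $C$ is large. Also $\omega(|x|)^2\le(1+|x|/\e_n)^\alpha\omega(\e_n)^2$. So \eqref{moment} and \eqref{steiner} yield $\int|\n u_n|^2\ge S-C\omega(\e_n)^2$. As $\mu_n<S$,
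\begin{equation}\label{L2up}
n\int u_n^2\le C\omega(\e_n)^2.
\end{equation}

\noindent\textbf{Step 2: the blow-up limit is not zero.} Along a subsequence, $v_n(x)=\e_n^\nu u_n(\e_nx)$ converges to some $v$, weakly in $\cD^{1,2}$, in $L^2_{loc}$ and almost everywhere. By \eqref{moment}, the images of $\rho_n^{-\s}u_n^pdx$ under $x\mapsto x/\e_n$ converge, along a further subsequence, to a probability measure $\mathfrak m$.

Suppose that $v=0$. We argue as in \cite{Li}. For $\chi\in C_c^\infty(\R^N)$, we test \eqref{EL} with $\chi(\cdot/\e_n)^2u_n$ and apply Lemma \ref{almost} to $\chi(\cdot/\e_n)u_n$. We get
$$
S\Big(\int|\chi|^pd\mathfrak m\Big)^{2/p}\le\limsup_{n\to\infty}\int|\n(\chi v_n)|^2\le S\int\chi^2d\mathfrak m.
$$
Hence $\mathfrak m(A)^{2/p}\le\mathfrak m(A)$ for all Borel sets $A$, and $\mathfrak m$ is a Dirac mass. This contradicts the minimality of $\e_n$.

So $v\ne0$. From now on $c$ may depend on $v$. Since $\rho_n\le|x|$, for some fixed $R$ we have
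\begin{equation}\label{L2low}
\int u_n^2\ge c\,\e_n^2,\qquad\int_{B_{R\e_n}}\rho_n^{-\s}u_n^{p-1}\ge c\,\e_n^\nu.
\end{equation}
In particular $\sqrt n\,\e_n\to0$.

\medskip\noindent\textbf{Step 3: conclusion.} For $N\ge5$, \eqref{L2low} contradicts \eqref{L2up}. Let $N\in\{3,4\}$. By scaling, the Green function of $-\Delta+n$ in $B_{2/\sqrt n}$ is at least $c|x-x'|^{2-N}$ for $x,x'\in B_{1/\sqrt n}$. By \eqref{EL}, \eqref{L2low} and the maximum principle,
$$
u_n(x)\ge c\,\e_n^\nu|x|^{2-N}\qquad\text{for }\e_n\le|x|\le1/\sqrt n.
$$
For $N=3$, \eqref{L2up} now gives $c\sqrt n\,\e_n\le C\e_n$. For $N=4$ it gives
$$
c\,n\log\frac1{\sqrt n\,\e_n}\le C\log\frac1{\sqrt n\,\e_n}+C\log n.
$$
Both are impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Since $h$ is finite, $\ell(\G)>0$, and $\G$ is of class $C^1$. By Proposition \ref{upper} and scaling, \eqref{AB} holds with the constant $4B\ell(\G)^{-2}$. If $h\ge5B\ell(\G)^{-2}$, the quotient of every nonzero $u\in H_0^1(\O)$ is therefore strictly larger than $S$. On the other hand $\mu_h(\O,\G)\le S$, by Proposition \ref{attain}.
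\end{proof}

Corollary \ref{iff} follows from Lemma \ref{graph}, by Theorem \ref{main}(i) when $\ell(\G)=0$ and by Theorem \ref{main}(ii) when $\ell(\G)>0$.

\section{Appendix: compactness below the level $S_{N,\s}$}

Proposition \ref{attain} below is proved for smooth curves in \cite{FT}. We give the argument for $C^1$ curves.

Schwarz symmetrization in the variable $z$ does not increase the Dirichlet integral, see \cite{BS}. Together with the Hardy-Littlewood rearrangement inequality in each slice and \eqref{HS}, this shows that for every measurable $g:\R\to\R^{N-1}$,
\begin{equation}\label{steiner}
S\Big(\int|z-g(t)|^{-\s}|u|^p\Big)^{2/p}\le\int|\n u|^2,\qquad u\in H^1(\R^N).
\end{equation}

\begin{lemma}\label{almost}
Let $\G$ be a $C^1$ Jordan curve and $\eta>0$. There is $C_\eta$ such that
$$
S\|u\|_\G^2\le(1+\eta)\int|\n u|^2+C_\eta\int u^2\qquad\text{for all }u\in H^1(\R^N).
$$
The same $C_\eta$ can be used for all curves with $\ell(\G)>1$.
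\end{lemma}

\begin{proof}
Take a lattice partition of unity $\sum\chi_i^2=1$, with each $\chi_i$ supported in a ball of radius $a$ and $\sum|\n\chi_i|^2\le Ca^{-2}$. If $a$ is small, then on each of these balls $|z-g(t)|\le(1+\eta)^{p/(2\s)}\rho_\G$, for suitable Euclidean coordinates and a suitable $g$. For balls at distance at least $a$ from $\G$, we take $g=0$ and an axis through the center. For the others, we write $\G$ locally as a graph of small slope and argue as for \eqref{eq:graph}. If $\ell(\G)>1$, then \eqref{eq:graph} shows that $a$ can be chosen in terms of $N$, $\s$ and $\eta$. By Minkowski's inequality in $L^{p/2}$ and \eqref{steiner},
$$
S\|u\|_\G^2\le S\sum_i\|\chi_iu\|_\G^2\le(1+\eta)\sum_i\int|\n(\chi_iu)|^2=(1+\eta)\int\Big(|\n u|^2+u^2\sum_i|\n\chi_i|^2\Big).
$$
This proves the lemma.
\end{proof}

\begin{proposition}\label{attain}
Let $\G\subset\O$ be a $C^1$ Jordan curve. Then $\mu_h(\O,\G)\le S$. If this inequality is strict and $-\Delta+h$ is coercive, then $\mu_h(\O,\G)$ has a positive minimizer.
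\end{proposition}

\begin{proof}
Take the origin on $\G$ and the $t$-axis tangent to $\G$ there. Then $\e^{-1}\rho_\G(\e x)\to|z|$ as $\e\to0$. The test functions $\e^{-\nu}v(x/\e)$, with $v\in C_c^\infty(\R^N)$, and Fatou's lemma give $\mu:=\mu_h(\O,\G)\le S$.

Suppose that $\mu<S$ and that $-\Delta+h$ is coercive, so that $\mu\ge0$. Let $u_n$ be a minimizing sequence with $\|u_n\|_\G=1$. We may assume that $u_n\to u$ weakly in $H^1_0(\O)$, in $L^2(\O)$ and almost everywhere. Put $a=\|u\|_\G^p\le1$. The Brezis-Lieb lemma \cite{BL} gives $\|u_n-u\|_\G^p\to1-a$. Applying Lemma \ref{almost} to $u_n-u$, we find
$$
\mu\ge\int_\O(|\n u|^2+hu^2)+S(1-a)^{2/p}\ge\mu a^{2/p}+S(1-a)^{2/p}\ge\mu a+S(1-a).
$$
Hence $a=1$ and $u$ is a minimizer. So is $|u|$, which is positive by the strong maximum principle.
\end{proof}

\end{document}
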